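\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sech}{sech}
\title[The SK Parisi measure in a field: a short proof]{A short proof of the structure theorem for the Parisi measure of the Sherrington--Kirkpatrick model in a field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Lopatto recently showed that, in a positive external field, the Parisi measure of the Sherrington--Kirkpatrick model is either a point mass or has a smooth, strictly positive density on an interval, with an atom at each end and mass more than $3/8$ in the upper atom. We give a much shorter proof of the whole theorem. A Hardy identity bounds the effective strength of the field, and a sign-change argument then extends the covariance method used at zero field. Every numerical step can be checked by hand.
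\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In Parisi's solution \cite{Parisi} of the Sherrington--Kirkpatrick (SK) model \cite{SK}, the equilibrium state is described by a probability measure on $[0,1]$. The prediction of full replica symmetry breaking is that this measure fills out an interval as soon as it ceases to be a point mass. This paper concerns the proof of that prediction in the presence of an external field.

The measure minimizes the functional in the Parisi formula, which was proved by Guerra \cite{Guerra} and Talagrand \cite{Talagrand}. Auffinger and W.-K.\ Chen showed that the minimizer is unique \cite{ACunique} and that it is smooth inside any interval contained in its support \cite{ACprop}. First-order conditions for optimality are due to W.-K.\ Chen \cite{Chen} and to Jagannath and Tobasco \cite{JT}. These results leave open whether the support has gaps.

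At zero field, gaps were ruled out by Zhou \cite{Zhou} near the critical temperature, by Lopatto \cite{Lzero} in the whole low-temperature phase, and by H.-B.\ Chen \cite{HBChen} at zero temperature. The key step in \cite{Lzero} writes a certain third derivative as a sum of two covariances of monotone functions.

At positive field, Lopatto proved that the measure is a point mass up to the de Almeida--Thouless line \cite{LAT}, and then determined its structure in general \cite{Lfield}. The monotonicity used at zero field is no longer available, and the proof in \cite{Lfield}, the only one we know of, takes another route. It interpolates to a Gaussian profile, separates three ranges of a parameter, and combines five moment inequalities with rational multipliers. It ends with the positivity of three polynomials of high degree, certified by bounding 89 Bernstein coefficients.

We show that the covariance method does survive the field, and we use it to reprove the main theorem of \cite{Lfield} without any of these steps.

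\subsection{Main result}

Let $\beta>0$ and $h>0$. The SK model gives a configuration $\sigma\in\{-1,1\}^n$ the weight
\[
 \exp\Bigl(\frac\beta{\sqrt n}\sum_{i<j}g_{ij}\sigma_i\sigma_j+h\sum_i\sigma_i\Bigr),
\]
where the $g_{ij}$ are independent standard Gaussians. Its Parisi measure $\nu_{\beta,h}$ is the minimizer of the functional \eqref{eq:functional}. One speaks of replica symmetry when $\nu_{\beta,h}$ is a point mass.

\begin{theorem}[{\cite[Theorem~1.1]{Lfield}}]\label{thm:main}
For all $\beta,h>0$, the support of $\nu_{\beta,h}$ is an interval $[q_-,q_+]\subset(0,1)$, and $q_-=q_+$ exactly in the replica symmetric case. Otherwise
\[
 \nu_{\beta,h}=a_-\delta_{q_-}+f(q)\mathbf 1_{(q_-,q_+)}\dd q+a_+\delta_{q_+},
\]
where $a_->0$, $a_+>3/8$, and $f$ is smooth and strictly positive on the closed interval $[q_-,q_+]$.
\end{theorem}

We quote two published results, the regularity of the Parisi PDE and the first-order optimality condition. They are stated in Proposition~\ref{prop:inputs}, and everything else is proved here.

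\subsection{Ideas of the proof}

\emph{Step 1: Reduce to one inequality.}
The optimality condition is expressed through a function $Q$ of the rescaled overlap $t=\beta^2q$. Both the absence of gaps and the positivity of the density follow once we know that a moment $J$, which equals $Q'''$ on a gap, is positive whenever $Q\le tQ'$ and $Q''=0$. This is Theorem~\ref{thm:key}.

\medskip
\emph{Step 2: Record the shape of the PDE solution and of the diffusion density.}
The maximum principle gives a short list of differential inequalities (Sections~\ref{sec:pde} and~\ref{sec:density}). After rescaling space, the field enters them through a weight $e^{-dv^2/2}\cosh(\alpha v)$.

\medskip
\emph{Step 3: Bound the field.}
The condition $Q\le tQ'$ fixes the sign of an integral against this weight. A Hardy identity removes $d$ from the integrand and gives $\alpha^2<5/12$. A direct estimate then gives $\alpha^2<d+9/64$ (Section~\ref{sec:field}). These bounds are cruder than those in \cite{Lfield}, but Step~4 needs nothing better.

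\medskip
\emph{Step 4: Replace monotonicity by a single change of sign.}
We write $J$ as a sum of two covariances, each involving a centered function that changes sign only once. To sign such a covariance, it is enough to compare the other function with its value at that one point. The field spoils this comparison in one of the covariances. We repair it by moving a fixed part of the other covariance across (Section~\ref{sec:positivity}).

\medskip
Several ingredients come from earlier work. The gap argument goes back to \cite{Zhou,Lzero}, and the smoothness argument to \cite{ACprop}. We take from \cite{Lfield} the formulation of Theorem~\ref{thm:key}, the deduction of Theorem~\ref{thm:main} from it, the normalization in Section~\ref{sec:pde}, Lemma~\ref{lem:density}(i), and the comparison with Brownian motion that opens Section~\ref{sec:field}. Lemma~\ref{lem:backward} and the bridge formula \eqref{eq:bridge} are from \cite{Lzero,Lfield}. Lemma~\ref{lem:identity} is a rearrangement of the covariance identity of \cite{Lzero}; a related crossing argument is used in \cite{HBChen}. What we add is the proof of the bounds in Section~\ref{sec:field}, parts (ii) and (iii) of Lemma~\ref{lem:density} for $h>0$, and the treatment of the two covariances in a field.

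\section{The variational reduction}\label{sec:variation}

Set $L=\beta^2$. To a probability measure $\nu$ on $[0,1]$ we attach the function $m(t)=\nu([0,t/L])$, and then the solutions of
\begin{align*}
 U_t&=-\tfrac12\bigl(U_{xx}+m(t)U_x^2\bigr),& U(L,x)&=\log\cosh x,\\
 \dd Y_t&=m(t)U_x(t,Y_t)\dd t+\dd W_t,& Y_0&=h,
\end{align*}
where $W$ is a standard Brownian motion. The Parisi functional is
\begin{equation}\label{eq:functional}
 \mathcal P(\nu)=\log2+U(0,h)-\frac1{2L}\int_0^Lt\,m(t)\dd t.
\end{equation}
Changing $m$ on a null set has no effect, so $m$ may be any nondecreasing function from $[0,L]$ to $[0,1]$. Write $B=U_x$ and $C=U_{xx}$. With all functions evaluated at $(t,Y_t)$, define
\begin{gather*}
 Q=\E B^2,\qquad S=\E C^2,\qquad F=\E C_x^2,\qquad G=\E C^3,\qquad N=Q-tS,\\
 J(t;m_0)=\E\bigl[C_{xx}^2-12m_0CC_x^2+6m_0^2C^4\bigr].
\end{gather*}

\begin{proposition}\label{prop:inputs}
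\textup{(a)} \cite[Propositions~1, 2 and~5]{ACprop} The function $U$ is even in $x$. Its spatial derivatives of positive order are bounded and jointly continuous, with $|B|\le1$ and $0<C\le1$. If $m_n\to m$ in $L^1$, then $U_n$ and each of its spatial derivatives converge uniformly to those of $U$. If $m$ is a step function, the PDE holds classically between its jumps.

\textup{(b)} \cite[Proposition~1.1 and Section~3]{JT}, see also \cite[Theorem~2]{Chen}. If $\nu$ minimizes $\mathcal P$, then every point of $\supp\nu$ is a global minimum on $[0,1]$ of
$\mathscr V(q)=\int_q^1(Q(Ly)-y)\dd y$.
\end{proposition}

Call $M_P(t)=\E P(B,C,C_x,\dots)$ a \emph{moment} if $P$ is a polynomial in finitely many spatial derivatives of $B$.

\begin{lemma}\label{lem:moments}
Each moment is Lipschitz, and $M_P'=M_{P_0}+mM_{P_1}$ almost everywhere for some polynomials $P_0,P_1$. In particular,
\begin{equation}\label{eq:moments}
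 Q'=S,\qquad S'=F-2mG,\qquad F'-2mG'=J(t;m(t)).
\end{equation}
\end{lemma}

\begin{proof}
Let $m$ be a step function and put $D_n=\partial_x^nU(t,Y_t)$. By It\^o's formula,
\[
 \dd D_n=-\frac m2\sum_{i=1}^{n-1}\binom niD_{i+1}D_{n-i+1}\dd t+D_{n+1}\dd W.
\]
A second application gives the formula for $M_P$ in integrated form. From $n=1,2,3$ we find the first two identities in \eqref{eq:moments}, as well as $F'=\E[C_{xx}^2-6mCC_x^2]$ and $G'=3\E[CC_x^2-mC^4]$, which give the third. Approximate a general $m$ by step functions. By Proposition~\ref{prop:inputs}(a) and Gronwall's inequality, the diffusions driven by the same $W$ converge uniformly, so the integrated identities persist.
\end{proof}

Now $\mathscr V'(q)=q-Q(Lq)$ is negative at $0$, because $B(0,h)>0$, and positive at $1$, because $\E\tanh^2Y_L<1$. The minima of $\mathscr V$ are therefore interior. For the minimizer $\nu$ we conclude that $\supp\nu\subset(0,1)$ and
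\begin{equation}\label{eq:support}
 Q(t)=t/L,\qquad S(t)\le1/L\qquad\text{whenever }t/L\in\supp\nu.
\end{equation}

The substance of Theorem~\ref{thm:main} is the following inequality, which holds for every nondecreasing $m$.

\begin{theorem}\label{thm:key}
Let $0<t<L$ and $m(t-)\le m_0\le m(t+)$. If $N(t)\le0$ and $F(t)=2m_0G(t)$, then $J(t;m_0)>0$.
\end{theorem}

In Sections~\ref{sec:pde}--\ref{sec:positivity} we fix $m$, $t$ and $m_0$, and we redefine $m(t)=m_0$. Whenever $m$ is approximated in $L^1$ by nondecreasing step functions, they too take the value $m_0$ at $t$.

\section{Estimates for the Parisi PDE}\label{sec:pde}

All our shape estimates come from one form of the maximum principle.

\begin{lemma}\label{lem:max}
Let $\Omega$ be $\R$ or $(0,\infty)$. Let $y$ be continuous on $[\sigma_0,\sigma_1]\times\overline\Omega$ and a classical solution of $y_\sigma\ge\frac12y_{xx}+by_x+cy$ in the interior. Suppose that $|y|\le K(1+|x|)$, $xb\le K(1+x^2)$ and $c\le K$. If $y\ge0$ at $\sigma=\sigma_0$ and on $\partial\Omega$, then $y\ge0$.
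\end{lemma}

\begin{proof}
For $\varepsilon>0$, the function $y+\varepsilon e^{(3K+2)\sigma}(1+x^2)$ satisfies the differential inequality strictly. It is positive initially, on $\partial\Omega$, and for large $|x|$. It therefore cannot have a first zero before time $\sigma_1$. Let $\varepsilon\to0$.
\end{proof}

Define $\zeta=-C_x/(2C)$ and $\mathsf f=\zeta_x-mC$.

\begin{lemma}\label{lem:backward}
At time $t$, and for $x\ge0$, the four functions
\[
 \mathsf f,\qquad \mathsf g=\mathsf f_x+2\zeta\mathsf f,\qquad
 \mathsf p=\zeta\mathsf f-\mathsf f_x,\qquad \mathsf h=\zeta-x\zeta_x
\]
are nonnegative.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:inputs}(a), we may take $m$ to be a step function. We use the reversed time $\tau$, measured back from $L$. Between jumps, $C_\tau=\frac12C_{xx}+mBC_x+mC^2$. Hence $\partial_x^nC$ solves a linear equation with drift $mB$, a bounded potential, and a source bounded by a constant times $\sum_{i<n}|\partial_x^iC|$. Comparison with multiples of $e^{\pm K\tau}\sech^2x$ gives $C\ge c\sech^2x$ and, by induction, $|\partial_x^nC|\le K_n\sech^2x$. So $\zeta$ and its spatial derivatives are bounded.

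Let $\mathscr L=\partial_\tau-\frac12\partial_{xx}-(mB-2\zeta)\partial_x$. Between jumps,
\[
 \mathscr LC=mC^2-4\zeta^2C,\qquad \mathscr L\zeta=2mC\zeta,\qquad
 \mathscr L(y_x)=(\mathscr Ly)_x-(mC+2\mathsf f)y_x
\]
for any smooth $y$. These rules give
\begin{align*}
 \mathscr L\mathsf f&=-(mC+2\mathsf f)\mathsf f,\\
 \mathscr L\mathsf g&=-4(mC+2\mathsf f)\mathsf g+12\zeta\zeta_x\mathsf f,\\
 \mathscr L\mathsf p&=-(mC+5\mathsf f)\mathsf p+3\zeta\mathsf f^2,\\
 \mathscr L\mathsf h&=-\mathsf h_x/x-2\mathsf f\mathsf h+m(B-xC)\zeta_x+4mxC\zeta^2.
\end{align*}
At $\tau=0$ we may take $m=1$, and then $\mathsf f=\mathsf g=\mathsf p=0$ and $\mathsf h=\tanh x-x\sech^2x$. When $m$ drops by $\delta$, the function $\mathsf f$ gains $\delta C$, the function $\mathsf p$ gains $3\delta\zeta C$, and the other two do not change.

Lemma~\ref{lem:max} on $\R$ gives $\mathsf f\ge0$, so $\zeta_x\ge0$. As $\zeta$ is odd, it follows that
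\begin{equation}\label{eq:concave}
 \zeta\ge0,\qquad C_x\le0,\qquad B\ge xC\qquad(x\ge0).
\end{equation}
Thus the remaining sources and jumps are nonnegative on $x\ge0$. Since $\mathsf g,\mathsf p,\mathsf h$ vanish at $x=0$, Lemma~\ref{lem:max} on $(0,\infty)$ completes the proof.
\end{proof}

By approximation, \eqref{eq:concave} holds for every $m$ and at every time. At time $t$ put $\lambda^2=\zeta_x(t,0)$, with $\lambda\ge0$. Since $\mathsf h\ge0$, we have $0\le\zeta\le\lambda^2x$ for $x\ge0$. So $\lambda>0$, for otherwise $C$ would be a positive constant and $B$ unbounded. In the variable $v=\lambda x\ge0$, define
\begin{gather*}
 A=\frac{C(t,x)}{C(t,0)},\qquad u=\frac{\zeta(t,x)}\lambda,\qquad w=u^2,\qquad \mu=\frac{m_0C(t,0)}{\lambda^2},\\
 a=\mu A,\qquad j=u'-a=\frac{\mathsf f(t,x)}{\lambda^2},\qquad k=\int_0^vj=u-\frac{m_0B(t,x)}\lambda.
\end{gather*}
Primes on these functions are derivatives in $v$. We have $A'=-2uA$, $u(0)=0$, $u'(0)=1$ and $j(0)=1-\mu$.

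\begin{lemma}\label{lem:profile}
We have $0\le\mu\le1$, and for $v\ge0$,
\begin{gather}
 -2uj\le j'\le uj,\qquad j\ge(1-\mu)A,\qquad (1-\mu)u\le k\le\frac{j}{a+j}\,u,\label{eq:j}\\
 1-w\le A\le u'\le1,\qquad \tanh v\le u\le v,\qquad A\le\sech^2v.\label{eq:u}
\end{gather}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:backward} gives $j\ge0$, the bounds on $j'$, and $u'\le u/v\le1$. The lower bound on $j'$ says that $j/A$ is nondecreasing. Hence $j\ge(1-\mu)A$ and $u'\ge A$. It also follows that $j/u'$ is nondecreasing, which gives the bounds on $k=\int_0^v(j/u')\dd u$. Next, $(w+A)'=2u(u'-A)\ge0$, so $A\ge1-w$. Thus $u'\ge1-u^2$, whence $u\ge\tanh v$ and $A=\exp(-2\int_0^v u)\le\sech^2v$.
\end{proof}

\section{The diffusion density}\label{sec:density}

Let $\phi_t$ be the centered Gaussian density of variance $t$. Let $\mathrm dm$ be the Stieltjes measure of $m$ on $[0,t]$, which has total mass $m_0$. The density of $Y_t$ is $e^{m_0U(t,x)}g^+(t,x)$, where
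\begin{equation}\label{eq:bridge}
 g^+(t,x)=\phi_t(x-h)\,\E\exp\Bigl(-\int_{[0,t]}U(\sigma,X_\sigma)\dd m(\sigma)\Bigr).
\end{equation}
Here $X_\sigma=h+\frac\sigma t(x-h)+\mathfrak b_\sigma$, and $\mathfrak b$ is a standard Brownian bridge on $[0,t]$.

For a step function $m$, this is Girsanov's theorem. Indeed, along $h+W$, It\^o's formula gives
\[
 \int_0^tmB\dd W-\frac12\int_0^tm^2B^2\dd\sigma=m_0U(t,h+W_t)-\int_{[0,t]}U\dd m.
\]
For general $m$, approximate by step functions. The Stieltjes measures converge weakly, and the exponent in \eqref{eq:bridge} is bounded above, with bounded $x$-derivatives of every positive order. By dominated convergence the formula passes to the limit, and so do the spatial derivatives of $g^+$. The same bounds show that $\partial_x\log g^+(t,x)+x/t$ and all its spatial derivatives are bounded, locally uniformly in $t>0$.

Define
\[
 g(t,x)=g^+(t,x)+g^+(t,-x),\qquad \gamma=-\frac{g_x}g,\qquad
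 \gamma^0(t,x)=\frac xt-\frac ht\tanh\frac{hx}t.
\]
Thus $\gamma^0$ is the value of $\gamma$ when $m=0$ on $[0,t]$.

\begin{lemma}\label{lem:density}
At time $t$ and for $x>0$:
\begin{enumerate}
\item[(i)] $(\gamma-\gamma^0)/x$ is nonnegative and nonincreasing;
\item[(ii)] $\gamma\le x/t+m_0B$;
\item[(iii)] $\gamma_x\ge1/t-h^2/t^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat a right-continuous step function $m$ on $[0,t]$. Define all the functions above at each time $\sigma\in(0,t]$, and put $\gamma^\pm=-\partial_x\log g^+(\sigma,\pm x)$. By \eqref{eq:bridge} and the Markov property, $g^+$ solves the heat equation between jumps of $m$ and is multiplied by $e^{-\delta U}$ at a jump of size $\delta$. Hence each of $\gamma,\gamma^+,\gamma^-$ gains $\delta B$ at a jump, and solves $y_\sigma=\frac12y_{xx}-yy_x$ between jumps. The function $\gamma^0$ solves the same equation. For small $\sigma$ we have $\gamma=\gamma^0$ and $\gamma^\pm=(x\mp h)/\sigma$, so all the inequalities below hold initially. The bounds following \eqref{eq:bridge} allow us to use Lemma~\ref{lem:max}.

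For (i) and (ii), consider the odd functions
\[
 y=\gamma-\gamma^0,\qquad z=y-xy_x,\qquad \xi=x/\sigma+mB-\gamma.
\]
At a jump they gain $\delta B$, $\delta(B-xC)$ and $0$. With $\kappa=\gamma^0_x-\gamma^0/x$, between jumps they satisfy
\begin{align*}
 y_\sigma&=\tfrac12y_{xx}-\gamma y_x-\gamma^0_xy,\\
 z_\sigma&=\tfrac12z_{xx}-(\gamma+1/x)z_x-(\gamma_x+\kappa)z+(\kappa+x\gamma^0_{xx})y,\\
 \xi_\sigma&=\tfrac12\xi_{xx}-\gamma\xi_x-(1/\sigma+mC)\xi+m\bigl((B+xC)/\sigma-C_x\bigr).
\end{align*}
On $x\ge0$ the function $\gamma^0$ is convex and vanishes at $0$, so $\kappa\ge0$ and $\gamma^0_{xx}\ge0$. By \eqref{eq:concave} and Lemma~\ref{lem:max}, we get $y\ge0$, then $z\ge0$, and $\xi\ge0$. This proves (i) and (ii).

For (iii) we work on $\R$. The function $\eta=\gamma^\pm_x-1/\sigma$ gains $\delta C$ at a jump and solves
\[
 \eta_\sigma=\tfrac12\eta_{xx}-\gamma^\pm\eta_x-(\gamma^\pm_x+1/\sigma)\eta.
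\]
So $\gamma^\pm_x\ge1/\sigma$. The difference $\Delta=\gamma^--\gamma^+$ does not jump, and it solves $\Delta_\sigma=\frac12\Delta_{xx}-(\bar\gamma\Delta)_x$ with $\bar\gamma=(\gamma^++\gamma^-)/2$. Since $\bar\gamma_x\ge1/\sigma$, the function $2h/\sigma$ is a supersolution, and hence $0\le\Delta\le2h/\sigma$. Finally, the weights $\pi_\pm=g^+(t,\pm x)/g(t,x)$ sum to one, and
\[
 \gamma_x=\pi_+\gamma^+_x+\pi_-\gamma^-_x-\pi_+\pi_-\Delta^2\ge\frac1t-\frac{h^2}{t^2}.\qedhere
\]
\end{proof}

We now pass to the variable $v$. Put
\[
 d=\frac1{\lambda^2t},\qquad \alpha=\frac h{\lambda t},\qquad \theta=\alpha^2,\qquad
 r(v)=\frac{\gamma(t,v/\lambda)}\lambda,\qquad R=k+r.
\]
For $\vartheta\ge0$ let $T_\vartheta(v)=\sqrt\vartheta\tanh(\sqrt\vartheta\,v)$, so that $T_\vartheta'+T_\vartheta^2=\vartheta$, and write $T=T_\theta$. Lemma~\ref{lem:density} says that
\begin{equation}\label{eq:r}
 r(v)=s(v)v-T(v)\ \text{ with } s\ge d,\ s'\le0,\qquad R\le u+dv,\qquad r'\ge d-\theta.
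\end{equation}

Let $\rho$ be the probability density on $v\ge0$ defined by
\[
 \av{\varphi}=\int_0^\infty\varphi\rho\dd v=\frac{\E[C(t,Y_t)^2\varphi(\lambda|Y_t|)]}{S(t)}.
\]
It is proportional to $C^2e^{m_0U}g$, so $-\rho'/\rho=3u+R$. In particular, $\rho$ has Gaussian tails. If $\varphi(0)=0$ and $\varphi,\varphi'$ grow at most polynomially, then
\begin{equation}\label{eq:ibp}
 \av{\varphi'}=\av{(3u+R)\varphi}.
\end{equation}
The growth condition will always hold, by \eqref{eq:j}, \eqref{eq:u} and the boundedness of $r'$.

\section{A Hardy identity and parameter bounds}\label{sec:field}

For the rest of the paper, $\epsilon=9/64$.

\begin{proposition}\label{prop:field}
If $N(t)\le0$, then $\theta<5/12$ and $\theta<d+\epsilon$. Consequently, for $v>0$,
\begin{equation}\label{eq:field}
 r>-T_\epsilon\ge-\frac38u,\qquad r'\ge-\epsilon,\qquad TT'\le\frac{25}{144}\,u.
\end{equation}
\end{proposition}

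\begin{proof}
By \eqref{eq:concave}, $\mathfrak n(x)=B(t,x)^2-tC(t,x)^2$ is a nondecreasing function of $|x|$. So is its heat evolution $n(\sigma,x)=\E\,\mathfrak n(x+W_{t-\sigma})$. Thus $Bn_x\ge0$, and It\^o's formula gives
\[
 N(t)=n(0,h)+\E\int_0^tmBn_x\dd\sigma\ge\E\,\mathfrak n(h+W_t).
\]
Put $I(v)=\int_0^vA$ and $\omega(v)=e^{-dv^2/2}\cosh(\alpha v)$. Then $\mathfrak n$ is a positive multiple of $dI^2-A^2$, and $\lambda|h+W_t|$ has density proportional to $\omega$. The hypothesis therefore implies
\begin{equation}\label{eq:E}
 \int_0^\infty(A^2-dI^2)\,\omega\dd v\ge0.
\end{equation}

\medskip
\emph{Step 1: $\theta<5/12$.}
Let $\eta=1-vA/I\in[0,1)$. We have $\omega'=(T-dv)\omega$. Subtracting $(I^2\omega/v)'$ from the integrand, as in the classical proof of Hardy's inequality, gives
\begin{equation}\label{eq:hardy}
 \int_0^\infty(A^2-dI^2)\,\omega\dd v=\int_0^\infty\frac{I^2}{v^2}\,(\eta^2-vT)\,\omega\dd v.
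\end{equation}
We claim that $\eta<v^2/(1+cv^2)$ for $v>0$, where $c=0.74$. This is true near zero, since $\eta\sim\frac23v^2$. Moreover,
\[
 v\eta'=(1-\eta)(2uv-\eta)\le(1-\eta)(2v^2-\eta).
\]
At a first point of equality we would have $v^2=\eta/(1-c\eta)$ and $v\eta'\ge2\eta(1-c\eta)$. These relations give $(2c^2+c)\eta^2-(5c-1)\eta+1\le0$. That is impossible, because the discriminant is $17c^2-14c+1=-0.0508$.

Suppose that $\theta\ge5/12$. The inequality $z\coth z\le1+z^2/3$ gives
\[
 vT\ge\frac{15v^2}{36+5v^2}\ge\Bigl(\frac{v^2}{1+cv^2}\Bigr)^2>\eta^2.
\]
The middle inequality is equivalent to $3.214v^4-13.8v^2+15\ge0$, and this quadratic in $v^2$ has discriminant $-2.4$. So \eqref{eq:hardy} is negative, contradicting \eqref{eq:E}.

\medskip
\emph{Step 2: $\theta<d+\epsilon$.}
Let $\delta=\max\{\theta-d,0\}$. Since $0<\partial_\vartheta T_\vartheta\le v$ for $v>0$, we have
\begin{equation}\label{eq:Tdelta}
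 T-dv\le T_\delta.
\end{equation}
Hence $\omega\le\cosh(\sqrt\delta\,v)\le1+\delta(\cosh v-1)$, by comparing power series.

By \eqref{eq:u}, $(uA^{1/2})'=A^{1/2}(u'-w)\le A$, so $I\ge uA^{1/2}$. Integrating $(I^2)'\ge2uA^{3/2}$ gives $I^2\ge\frac23(1-A^{3/2})$. Insert this in \eqref{eq:E} and use $A\le\sech^2v$. The integrals of $\sech^2v$, $\sech^3v$, $\sech^4v$ over $(0,\infty)$ are $1$, $\pi/4$, $2/3$, and $\delta<5/12$, so
\[
 d\int_0^\infty\omega\le\int_0^\infty\Bigl(\frac32A^2+dA^{3/2}\Bigr)\omega
 \le1+\delta\Bigl(\frac{3\pi}8-1\Bigr)+d\Bigl(\frac\pi4+\delta\Bigl(1-\frac\pi4\Bigr)\Bigr)
 \le1+\frac\delta5+\frac{7d}8.
\]
Suppose that $\delta\ge\epsilon$. The right side equals $1+\frac78\theta-\frac{27}{40}\delta$, which is less than $1.27$. On the other hand, $e^y\ge ey$ gives
\[
 d\int_0^\infty\omega=\sqrt{\frac{\pi d}2}\,e^{\theta/(2d)}\ge e\sqrt{\frac{\pi\delta}2}\ge\frac{3e}8\sqrt{\frac\pi2}>1.27.
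\]
So $\delta<\epsilon$.

\medskip
\emph{Step 3: The bounds \eqref{eq:field}.}
The bounds on $r$ and $r'$ follow from \eqref{eq:r}, \eqref{eq:Tdelta} and $u\ge\tanh v$. For the last one, let $X=\sinh^2(\alpha v)\le\theta\sinh^2v$. Then $u^{-2}\le\coth^2v\le1+\theta/X$, and so
\[
 \Bigl(\frac{TT'}u\Bigr)^2\le\theta^3\frac{X+\theta}{(1+X)^3}
 \le\Bigl(\frac5{12}\Bigr)^3\frac{X+5/12}{1+3X}\le\Bigl(\frac5{12}\Bigr)^4.\qedhere
\]
\end{proof}

\section{Positivity of \texorpdfstring{$J$}{J}}\label{sec:positivity}

Assume now the hypotheses of Theorem~\ref{thm:key}, and put $\Phi=2w-a$. Since $C_x=-2\lambda uC$ and $C_{xx}=2\lambda^2(\Phi-j)C$,
\begin{equation}\label{eq:scaling}
 F-2m_0G=2\lambda^2S\av\Phi,\qquad
 J(t;m_0)=\lambda^4S\,\av{4(\Phi-j)^2-48aw+6a^2}.
\end{equation}
Thus $\av\Phi=0$. As $\Phi'=u(6a+4j)>0$ for $v>0$, the function $\Phi$ changes sign at exactly one point $v_0>0$, from negative to positive. We write $u_0,a_0,j_0,k_0,R_0,s_0$ for values at $v_0$.

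\subsection{Two covariances}

Define
\[
 H=w+a-2j,\qquad \Gamma=\frac85(w+a)-\frac65j,\qquad \Psi=w+uR-j-\frac3{10}\Phi.
\]
Because $(w+a)'=2uj$ and $j'\le uj$, we have
\begin{equation}\label{eq:H}
 H'\ge0,\qquad \Gamma'\ge2uj.
\end{equation}
Taking $\varphi=u$ in \eqref{eq:ibp} and using $\av a=2\av w$ gives
\begin{equation}\label{eq:centered}
 \av{w+uR-j}=0,\qquad\text{and so}\qquad\av\Psi=0.
\end{equation}

\begin{lemma}\label{lem:identity}
We have $J(t;m_0)=\lambda^4S\bigl[\,2\av{H\Psi}+\av{\Phi\,(\Gamma+R^2-r')}\bigr]$.
\end{lemma}

\begin{proof}
Let $D=\partial_v-3u$, so that \eqref{eq:ibp} reads $\av{D\varphi}=\av{R\varphi}$. We have $D\Phi=u(9a+4j-6w)$ and
\[
 D^2\Phi=9a^2+13aj+4j^2-63aw-30jw+18w^2+4uj'.
\]
With $2uH'=4wj-4uj'$, this gives the pointwise identity
\[
 4(\Phi-j)^2-48aw+6a^2=D^2\Phi+2uH'+\Phi\,(5j-w-a).
\]
Apply \eqref{eq:ibp} to $D\Phi$, to $R\Phi$ and to $uH$:
\begin{align*}
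 \av{D^2\Phi}&=\av{R\,D\Phi}=\av{\Phi\,(R^2-j-r')},\\
 \av{uH'}&=\av{H(3w+uR-a-j)}=\av{H\Psi}+\tfrac{13}{10}\av{H\Phi}.
\end{align*}
Since $4j-w-a+\frac{13}5H=\Gamma$, the lemma follows from \eqref{eq:scaling}.
\end{proof}

With $0$ in place of $3/10$ in $\Psi$, and $w+a$ in place of $\Gamma$, this is the decomposition of \cite{Lzero}. The shift adds $\frac35H$ to $w+a$. This compensates for the field where $j$ decays quickly and $w+a$ hardly grows.

\subsection{An upper bound for \texorpdfstring{$\mu$}{mu}}

\begin{lemma}\label{lem:mu}
We have
\begin{equation}\label{eq:mean}
 \av{j-uk-w}>-\frac\epsilon{4-\mu}.
\end{equation}
Moreover $\mu<3/4$, $v_0^2<6/17$, $a_0+j_0>8/11$, and $j>2/11$ on $[0,v_0]$.
\end{lemma}

\begin{proof}
By \eqref{eq:j} and \eqref{eq:field}, $3u+R\ge(4-\mu)u-T_\epsilon$. Taking $\varphi=T_\epsilon$ in \eqref{eq:ibp} therefore gives
\[
 (4-\mu)\av{uT_\epsilon}\le\av{T_\epsilon'+T_\epsilon^2}=\epsilon.
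\]
By \eqref{eq:centered}, the left side of \eqref{eq:mean} is $\av{ur}>-\av{uT_\epsilon}$. This proves \eqref{eq:mean}.

Next, $(j-uk)'\le-u'k\le-(1-\mu)uu'$, so $j-uk\le(1-\mu)(1-w/2)$. Also $2\av w=\av a\ge\mu(1-\av w)$, so $\av w\ge\mu/(2+\mu)$. Now \eqref{eq:mean} yields
\[
 1-\mu+\frac3{64}>\frac{\mu(3-\mu)}{2(2+\mu)}.
\]
The right side increases on $[0,1]$. If $\mu\ge3/4$, we would get $19/64>27/88$, which is false.

At $v_0$ we have $2w=\mu A$. With \eqref{eq:u}, this gives $u'(v_0)\ge A(v_0)\ge2/(2+\mu)>8/11$, and hence $j\ge A/4>2/11$ on $[0,v_0]$. It also gives $v_0^2+v_0^4/3\le\sinh^2v_0\le\mu/2<3/8$, whence $v_0^2<6/17$.
\end{proof}

\subsection{The first covariance}

\begin{lemma}\label{lem:first}
We have $\av{H\Psi}\ge0$.
\end{lemma}

\begin{proof}
Since $k\ge u/4$, the bound \eqref{eq:field} gives $R\ge-u/8$. Write $\Psi=\frac25w+\frac3{10}a+uR-j$, and differentiate using $j'\le uj$ and $r'\ge-\epsilon$:
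\[
 \Psi'\ge u\Bigl(\frac a5+\frac{4j}5-\epsilon\Bigr)+(a+j)R\ge u\Bigl(\frac{27}{40}j-\epsilon\Bigr).
\]
At a zero of $\Psi$ we have $j\ge\frac{11}{40}(w+a)\ge\frac{11}{40}(1-j)$, by \eqref{eq:u}. So $j\ge11/51$ there, and $\frac{27}{40}j\ge\frac{99}{680}>\epsilon$. Thus $\Psi'>0$ at every positive zero of $\Psi$. Since $\av\Psi=0$, there is exactly one such zero $v_1$. As $H$ is nondecreasing,
$\av{H\Psi}=\av{(H-H(v_1))\Psi}\ge0$.
\end{proof}

\subsection{The second covariance}

For $v\ge v_0$ we use the coordinate $\ell=\log(A(v_0)/A(v))$, for which $\mathrm d\ell=2u\dd v$. By \eqref{eq:j},
\begin{equation}\label{eq:jell}
 je^{\ell}\text{ is nondecreasing},\qquad je^{-\ell/2}\text{ is nonincreasing}.
\end{equation}
The next lemma shows that $\Gamma$ grows faster than $T^2$, with some room to spare.

\begin{lemma}\label{lem:gain}
For $v\ge v_0$,
\[
 \Gamma(v)-\Gamma(v_0)\ge T(v)^2-T(v_0)^2+\frac{j_0}8\min\{\ell^2,1\}.
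\]
\end{lemma}

\begin{proof}
Proposition~\ref{prop:field} and $j_0>2/11$ give
\begin{equation}\label{eq:loss}
 T(v)^2-T(v_0)^2\le\min\Bigl\{\frac{25}{144}\ell,\frac5{12}\Bigr\}\le j_0\min\Bigl\{\ell,\frac{55}{24}\Bigr\}.
\end{equation}
Viewing $j$ as a function of $\ell$, we have
\[
 \Gamma(v)-\Gamma(v_0)=\frac85\int_0^\ell j+\frac65\bigl(j_0-j(\ell)\bigr).
\]
Put $\ell_1=2\log\frac85<1$.

Suppose that $\ell\le\ell_1$. By \eqref{eq:jell}, $\int_0^\ell j\ge2(1-e^{-\ell/2})j(\ell)$ and $j(\ell)\le j_0e^{\ell/2}$. Hence
\[
 \Gamma(v)-\Gamma(v_0)\ge\frac65j_0-\Bigl(\frac{16}5e^{-\ell/2}-2\Bigr)j(\ell)
 \ge2j_0(e^{\ell/2}-1)\ge j_0\Bigl(\ell+\frac{\ell^2}4\Bigr),
\]
which suffices by \eqref{eq:loss}.

Suppose that $\ell\ge\ell_1$. By \eqref{eq:jell}, the integral of $j$ over $[\ell-\ell_1,\ell]$ is at least $\frac34j(\ell)$, and its integral over $[0,\ell-\ell_1]$ is at least $j_0(1-e^{\ell_1-\ell})$. The terms in $j(\ell)$ cancel, leaving
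\[
 \Gamma(v)-\Gamma(v_0)-\frac{j_0}8\ge j_0\,\psi(\ell),\qquad
 \psi(\ell)=\frac{14}5-\frac{512}{125}e^{-\ell}-\frac18.
\]
The function $\psi$ is increasing and concave, with $\psi(\ell_1)=1.075$ and $\psi(12/5)>2.3>55/24$. It follows that $\psi(\ell)\ge\frac{55}{24}\min\{\frac{5\ell}{12},1\}$ for $\ell\ge\ell_1$. Since $j_0>2/11$, we get $j_0\psi(\ell)\ge\min\{\frac{25}{144}\ell,\frac5{12}\}$, and \eqref{eq:loss} finishes the proof.
\end{proof}

The spare term covers any decrease of $R^2$ that is not paid for by a decrease of $s$. Note first that $R'\ge j-\epsilon>0$ on $[0,v_0]$, so $R$ is nonnegative and increasing there.

\begin{lemma}\label{lem:R}
For $v\ge v_0$,
\[
 R_0^2-R(v)^2\le s_0-s(v)+\frac{j_0}8\min\{\ell^2,1\}.
\]
\end{lemma}

\begin{proof}
If $d\ge\theta$, then $R$ is nondecreasing by \eqref{eq:r}, and there is nothing to prove. So let $d<\theta<5/12$. Fix $v$ and freeze $s$ by setting
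\[
 P(y)=k(y)+s(v)y-T(y),\qquad P_0=P(v_0).
\]
Then $P(v)=R(v)$ and $R_0-P_0=(s_0-s(v))v_0$. By \eqref{eq:r} and Lemma~\ref{lem:mu}, $2v_0R_0\le2(1+d)v_0^2\le1$. Therefore
\[
 R_0^2-P_0^2\le2R_0(R_0-P_0)\le s_0-s(v),
\]
and it remains to bound $P_0^2-P(v)^2$.

We have $P'=j+s(v)-T'\ge j-\epsilon$, so $P_0\ge0$. If $s(v)\ge T'(v_0)$, then $P$ is nondecreasing on $[v_0,\infty)$, since $T$ is concave, and we are done. Otherwise $s(v)v_0\le T(v_0)$, and \eqref{eq:j} gives
\[
 P_0\le k_0\le\frac{u_0j_0}{a_0+j_0}.
\]
As $u_0^2=a_0/2$, this implies $P_0^2\le j_0/8$. To get the other bound, note that beyond $v_0$ we have $P'\ge j_0e^{-\ell}-\epsilon\ge-\epsilon\ell$, because $j_0>\epsilon$. Since $u\ge u_0$ there, $P_0-P(v)\le\epsilon\ell^2/(4u_0)$. Using $a_0+j_0>8/11$, we conclude that
\[
 P_0^2-P(v)^2\le2P_0\bigl(P_0-P(v)\bigr)\le\frac{11}{16}\,\epsilon j_0\ell^2\le\frac{j_0\ell^2}8.\qedhere
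\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
By Lemmas~\ref{lem:identity} and~\ref{lem:first}, it suffices to show that $\av{\Phi(\Gamma+R^2-r')}>0$. Put $\chi=(s-s_0)v$, so that
\[
 -r'=\theta-s_0-T^2-\chi'.
\]
The constant $\theta-s_0$ contributes nothing, since $\av\Phi=0$. On $[0,v_0]$ we have $\chi\ge0$, $\chi$ vanishes at both ends, and $(\Phi\rho)'=(\Phi'-(3u+R)\Phi)\rho\ge0$. So
\[
 -\int_0^{v_0}\Phi\chi'\rho\dd v=\int_0^{v_0}(\Phi\rho)'\chi\dd v\ge0.
\]
On $[v_0,\infty)$ we have $\Phi\ge0$ and $-\chi'\ge s_0-s$. Therefore
\[
 \av{\Phi(\Gamma+R^2-r')}\ge\av{\Phi\Lambda},\qquad
 \Lambda=\Gamma-T^2+R^2+(s_0-s)\mathbf 1_{[v_0,\infty)}.
\]
On $(0,v_0)$, the bounds \eqref{eq:H} and \eqref{eq:field} give $\Lambda'\ge2u(j-\frac{25}{144})>0$, as $j>2/11$ there. On $[v_0,\infty)$, Lemmas~\ref{lem:gain} and~\ref{lem:R} give $\Lambda\ge\Lambda(v_0)$. Thus $\Phi\cdot(\Lambda-\Lambda(v_0))$ is nonnegative everywhere and positive on $(0,v_0)$. Its average is $\av{\Phi\Lambda}$.
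\end{proof}

\section{Proof of the main theorem}\label{sec:structure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\nu=\nu_{\beta,h}$. We saw in Section~\ref{sec:variation} that $\supp\nu\subset(0,1)$.

\medskip
\emph{Step 1: There are no gaps.}
Suppose that $t_1/L<t_2/L$ are support points and that $m$ equals a constant $m_0$ on $(t_1,t_2)$. By \eqref{eq:support}, $N(t_1),N(t_2)\ge0$ and
\[
 \int_{t_1}^{t_2}\frac{N(t)}{t^2}\dd t=\frac{Q(t_1)}{t_1}-\frac{Q(t_2)}{t_2}=0.
\]
So $N$ attains its minimum over $[t_1,t_2]$ at an interior point $t$, and $N(t)\le0$. By Lemma~\ref{lem:moments}, $Q$ is smooth on $(t_1,t_2)$, with $Q''=F-2m_0G$ and $Q'''=J(\,\cdot\,;m_0)$. Since $N'=-tQ''$ and $N''=-Q''-tQ'''$, at the minimum we have $F=2m_0G$ and $J\le0$. This contradicts Theorem~\ref{thm:key}.

The support is therefore an interval $[q_-,q_+]$, which is a single point exactly when $\nu$ is a point mass. Assume from now on that $q_-<q_+$, and put $t_\pm=Lq_\pm$.

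\medskip
\emph{Step 2: The density.}
On $[t_-,t_+]$ we have $Q=t/L$, and hence $S=1/L$ and $N=0$. By \eqref{eq:moments}, $m$ agrees almost everywhere on this interval with the continuous function $\bar m=F/(2G)$. By right-continuity, $m=\bar m$ on $[t_-,t_+)$.

If all moments are of class $C^n$ on $[t_-,t_+]$, then so is $\bar m$, and Lemma~\ref{lem:moments} shows that all moments are of class $C^{n+1}$. So $\bar m$ is smooth on the closed interval. Differentiating $F=2\bar mG$ gives
\[
 2G(t)\,\bar m'(t)=J(t;\bar m(t)),\qquad t_-\le t\le t_+.
\]
At each such $t$, endpoints included, Theorem~\ref{thm:key} applies with $m_0=\bar m(t)$. Hence $f(q)=L\bar m'(Lq)$ is smooth and strictly positive on $[q_-,q_+]$.

\medskip
\emph{Step 3: The atoms.}
We have $a_-=\bar m(t_-)>0$. Indeed, $F(t_-)>0$ because $Y_{t_-}$ has a density and $C_x=-2\zeta C$ vanishes only at $x=0$.

For the upper atom, apply Section~\ref{sec:positivity} with $t=t_+$ and $m_0=\bar m(t_+)=1-a_+$. Since $m=1$ after $t_+$, we have $U(t_+,x)=\log\cosh x+(L-t_+)/2$. So $\lambda=1$, $\mu=m_0$, and
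\[
 a=\mu(1-w),\qquad j=(1-\mu)(1-w),\qquad k=(1-\mu)u.
\]
Now $\av\Phi=0$ gives $\av w=\mu/(2+\mu)$, and \eqref{eq:mean} becomes
\[
 \mu-6+\frac{14}{2+\mu}+\frac9{64(4-\mu)}>0.
\]
On $[0,1]$ the left side has derivative at most $-\frac59+\frac1{64}<0$, and it vanishes at $\mu=5/8$. Hence $\mu<5/8$, that is, $a_+>3/8$.
\end{proof}

\end{document}
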